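\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\id}{\mathbf{id}}

\title{Rewiring limits by counting disjoint copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a first-moment proof of Crane's theorem that a dissociated
exchangeable rewiring map almost surely has a nonrandom rewiring limit.
The proof counts families of disjoint copies of a pattern and applies
Markov's inequality. It uses no representation theorem, martingale or
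expansion of centered moments, and it recovers the exponential bound of
the original argument with the same constant. Short proofs of the
existence, consistency, exchangeability and Feller property of rewiring
processes are included.
\end{abstract}

\section{Introduction}\label{sec:intro}

A statistical model for a changing network should not depend on how the
vertices are labeled or on how many of them are observed. Crane
\cite{Crane} obtained such models by applying random \emph{rewiring maps}
to an infinite graph, and later work showed that constructions of this
kind account for all exchangeable Feller processes on graphs and related
structures \cite{CraneFeller,CraneTowsner}. The models are parameterized
by measures on \emph{rewiring limits}, which record the limiting
frequencies of finite patterns in a rewiring map. This rests on a strong
law, Theorem~6.1 of \cite{Crane}: for a dissociated exchangeable map, the
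frequencies converge almost surely to constants. We regard it as the main
theorem of \cite{Crane}; it is the only theorem there with a long proof.

Several routes to such a law are known. Crane uses the Aldous--Hoover
representation \cite{Aldous}, a vertex-exposure martingale and Azuma's
inequality, much as Lov\'asz and Szegedy \cite{LS} do for graphs sampled
from a graphon. A classical alternative invokes the reverse martingale
convergence theorem and then shows separately that the limit is constant;
see Eagleson and Weber \cite{EW} and, for a recent use of reverse
martingales in this setting, \cite[Section~2]{JLMSS}. The most elementary
proof known to us centers the pattern indicators, expands the fourth
power of their sum, and sorts the terms by how four vertex sets overlap
\cite[Chapter~11]{Lovasz}. One can also adapt Hoeffding's treatment of
$U$-statistics \cite[Section~5]{Hoeffding}, which transfers moment
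generating function bounds for independent sums by convexity.

Here we obtain the law from the expectation of a single count, the number
of sequences of vertex-disjoint copies of a pattern. The device is
borrowed from work on upper tails. It appears in the disjointness lemma
of Erd\H{o}s and Tetali \cite{ET} and is surveyed by Janson and
Ruci\'nski \cite{JR}. The closest arguments we know are Warnke's proof of
a Chernoff-type bound for dependent sums \cite[Theorem~9]{Warnke} and the
proof of Chernoff's inequality by Linial and Luria \cite{LL}. Our
observation is that the crudest form of the device already proves Crane's
theorem, directly from the definition of dissociation. No lower tail
estimate is needed, because pattern frequencies sum to one.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:informal}
explains the idea. Section~\ref{sec:limits} states the strong law and
derives the structure of rewiring limits from it.
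Section~\ref{sec:process} proves the four other theorems of \cite{Crane},
which concern the processes. Section~\ref{sec:concluding} compares
methods. The proof of the strong law is in Section~\ref{sec:mainproof}
and can be read directly after Section~\ref{sec:prelim}. No result of the
works cited above is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and rewiring maps}

Write $[n]:=\{1,\ldots,n\}$ and $[\infty]:=\N$. For $n\leq\infty$, let
$\cG_n$ be the set of adjacency arrays of simple graphs on $[n]$. Let
$\cW_n$ be the set of symmetric arrays $w$ indexed by $[n]$, with entries
$w_{ij}=(w_{ij}^0,w_{ij}^1)\in\{0,1\}^2$ and with $(0,0)$ on the
diagonal. Such a \emph{rewiring map} acts on $\cG_n$ by
\[
w(G)_{ij}:=w_{ij}^{G_{ij}}.
\]
Rewiring maps compose entry by entry. The identity of $\cW_n$ is $\id_n$,
and $\id:=\id_\infty$. All spaces carry the product topology and its
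Borel $\sigma$-field.

For an array $x$ on $[n]$ and an injection $\psi:[m]\to[n]$, put
$x^\psi:=(x_{\psi(i)\psi(j)})_{i,j\in[m]}$. This covers both relabeling
and the restriction $x|_{[m]}$. From the definitions,
\begin{equation}\label{eq:commute}
w(G)^\psi=w^\psi(G^\psi)
\qquad\text{and}\qquad
(w\circ v)^\psi=w^\psi\circ v^\psi .
\end{equation}

\subsection{Exchangeability and dissociation}

A measure on infinite arrays is \emph{exchangeable} if it is invariant
under $x\mapsto x^\sigma$ for each permutation $\sigma$ of $\N$ with
finite support. A random array is exchangeable if its law is. A random
$W\in\cW_\infty$ is \emph{dissociated} if $W|_{[n]}$ and
$W|_{\{n+1,n+2,\ldots\}}$ are independent for each $n$.

Call injections \emph{disjoint} if their ranges are. If $W$ is
exchangeable and dissociated and $\psi_1,\ldots,\psi_k:[m]\to\N$ are
pairwise disjoint, then
\begin{equation}\label{eq:iid}
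W^{\psi_1},\ldots,W^{\psi_k}
\text{ are independent, each with the law of }W|_{[m]}.
\end{equation}
Indeed, exchangeability gives the common law and lets us take the
$\psi_j$ to enumerate the first $k$ consecutive blocks of length $m$. By
dissociation, the array on each block is independent of the array on all
earlier vertices.

\subsection{Densities}

For $V\in\cW_m$ and $w\in\cW_n$ with $m\leq n<\infty$, a \emph{copy} of
$V$ in $w$ is an injection $\psi:[m]\to[n]$ with $w^\psi=V$. The
\emph{density} $t(V,w)$ is the number of copies divided by the number
$n^{\downarrow m}:=n(n-1)\cdots(n-m+1)$ of all injections. We set
$t(V,w):=0$ if $n<m$. With $\cW^*:=\bigcup_{m\in\N}\cW_m$, the
\emph{rewiring limit} of $w\in\cW_\infty$ is
\[
|w|:=\Bigl(\lim_{n\to\infty}t(V,w|_{[n]})\Bigr)_{V\in\cW^*},
\]
when all these limits exist. The set of all rewiring limits is denoted
$\cV^*$. It lies in the compact metrizable space $[0,1]^{\cW^*}$.

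\section{Counting disjoint copies: Informal description}
\label{sec:informal}

Suppose a pattern occurs at each position with probability $p$. Then it
occurs at $k$ given disjoint positions with probability $p^k$. Now take a
realization on $n$ vertices in which the pattern fills a fraction
$p+2\varepsilon$ of the positions. One copy overlaps only a fraction
$O(1/n)$ of the positions. We can therefore select disjoint copies for a
number $k$ of rounds proportional to $n$, with a fraction at least
$p+\varepsilon$ available in every round. The realization has
exponentially more disjoint families than expected, so it is
exponentially unlikely. Thus no pattern is too frequent in the limit, and
since the frequencies sum to one, none is too rare.

\section{Rewiring limits of exchangeable maps}\label{sec:limits}

\subsection{The strong law}

For a random $W\in\cW_\infty$ and $V\in\cW_m$, write
$p(V):=P\{W|_{[m]}=V\}$.

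\begin{theorem}[{\cite[Theorem~6.1]{Crane}}]\label{thm:main}
If $W\in\cW_\infty$ is exchangeable and dissociated, then almost surely
$|W|$ exists and equals the nonrandom vector $(p(V))_{V\in\cW^*}$.
\end{theorem}

The same count gives the estimate stated in
\cite[Section~10.2]{Crane}. It is not needed for Theorem~\ref{thm:main}
or for anything else below.

\begin{prop}\label{prop:tail}
Under the same hypotheses, for $V\in\cW_m$, $n\geq m$ and
$\varepsilon>0$,
\[
P\bigl\{|t(V,W|_{[n]})-p(V)|\geq\varepsilon\bigr\}
\leq 2\exp\Bigl\{-\frac{\varepsilon^2n}{2m^2}\Bigr\}.
\]
\end{prop}

Both statements are proved in Section~\ref{sec:proofs}.

\subsection{Rewiring measures and their mixtures}

The consequences drawn from the strong law in \cite[Section~6]{Crane} can
also be obtained without the Aldous--Hoover theorem. We follow the
compactness approach that Diaconis and Janson \cite{DJ} use for graphs.
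Let $\cK_r$ be the closure in $[0,1]^{\cW^*}$ of
$\{t(\cdot,w):w\in\cW_n,\ r\leq n<\infty\}$, and let
$\cK:=\bigcap_r\cK_r$. The set $\cK$ is compact and contains $\cV^*$.

\begin{lemma}\label{lem:measure}
For each $\upsilon\in\cK$ there is a unique probability measure
$\Omega_\upsilon$ on $\cW_\infty$ such that
$\Omega_\upsilon\{w:w|_{[m]}=V\}=\upsilon(V)$ for all $m\in\N$ and
$V\in\cW_m$. It is exchangeable and dissociated.
\end{lemma}

The proof, a standard sampling argument, is in
Section~\ref{sec:lemmaproof}.

\begin{cor}\label{cor:limit}
The space $\cV^*$ equals $\cK$ and so is compact. For each
$\upsilon\in\cV^*$, we have $|w|=\upsilon$ for $\Omega_\upsilon$-almost
every $w$.
\end{cor}

\begin{proof}
For $\upsilon\in\cK$, Theorem~\ref{thm:main} and Lemma~\ref{lem:measure}
give $|w|=\upsilon$ almost surely under $\Omega_\upsilon$. In particular,
$\upsilon\in\cV^*$.
\end{proof}

For a measure $\Upsilon$ on $\cV^*$, put
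$\Omega_\Upsilon:=\int\Omega_\upsilon\,\Upsilon(d\upsilon)$. This is well
defined because $\upsilon\mapsto\Omega_\upsilon(A)$ is continuous for
cylinder sets $A$, and hence measurable for Borel sets $A$.

\begin{cor}\label{cor:mixture}
If $W\in\cW_\infty$ is exchangeable, then $|W|$ exists almost surely, and
its law is the unique probability measure $\Upsilon$ on $\cV^*$ with
$W\sim\Omega_\Upsilon$.
\end{cor}

\begin{proof}
By compactness, the laws of $t(\cdot,W|_{[n]})$ have a subsequential weak
limit $\Upsilon$. It gives mass one to every closed set $\cK_r$, and so
to $\cV^*$. For $V\in\cW_m$ and $n\geq m$, exchangeability gives
$E\,t(V,W|_{[n]})=p(V)$. Hence
$\int\upsilon(V)\,\Upsilon(d\upsilon)=p(V)$ for all $V$, that is,
$W\sim\Omega_\Upsilon$. For any $\Upsilon$ with this last property,
Corollary~\ref{cor:limit} shows that $|W|$ exists almost surely and has
law $\Upsilon$.
\end{proof}

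\section{Rewiring processes}\label{sec:process}

The construction in this section is Crane's. We phrase it through a
random flow, as is customary for graphical representations of particle
systems (see, e.g., \cite{Swart}). One argument then serves for both
discrete and continuous time.

\subsection{Construction and consistency}

Let $\omega$ be an exchangeable measure on $\cW_\infty$. In
\emph{discrete time}, assume that $\omega$ is a probability measure, and
let $\Pi:=\{(t,W_t):t\in\N\}$ with $W_1,W_2,\ldots$ independent of law
$\omega$. In \emph{continuous time}, assume that
\begin{equation}\label{eq:regular}
\omega(\{\id\})=0
\qquad\text{and}\qquad
\lambda_n:=\omega\{w:w|_{[n]}\neq\id_n\}<\infty\quad(n\in\N).
\end{equation}
Then $\omega$ is $\sigma$-finite, and we let $\Pi$ be a Poisson point
process on $(0,\infty)\times\cW_\infty$ with intensity $dt\otimes\omega$.

Call an atom $(t,w)$ of $\Pi$ \emph{$n$-active} if $w|_{[n]}\neq\id_n$.
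Almost surely, for every $n$, the times of the $n$-active atoms are
distinct and locally finite; in continuous time they form a Poisson
process of rate $\lambda_n$. For $s\leq t$, compose in order of time the
restrictions to $[n]$ of the $n$-active atoms in $(s,t]$. All other atoms
restrict to $\id_n$, so by \eqref{eq:commute} these compositions are the
restrictions of a single map $\Phi_{s,t}\in\cW_\infty$. Given a random
graph $\Gamma_0\in\cG_\infty$ independent of $\Pi$, the
\emph{$\omega$-rewiring process} is
\[
\Gamma_t:=\Phi_{0,t}(\Gamma_0).
\]
For $G,G'\in\cG_n$, with $G\neq G'$ in continuous time, put
\[
q_n(G,G'):=\omega\{w:w|_{[n]}(G)=G'\}.
\]

\begin{theorem}[{\cite[Theorems~5.1 and~8.1]{Crane}}]\label{thm:process}
The process $\Gamma$ and each restriction $\Gamma|_{[n]}$ are
time-homogeneous Markov processes. The transition probabilities
(discrete time) or jump rates (continuous time) of $\Gamma|_{[n]}$ are
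$q_n$. They are invariant under joint relabeling, and they are
consistent:
\begin{equation}\label{eq:consistent}
q_m(G|_{[m]},F)=\sum_{G'\in\cG_n:\,G'|_{[m]}=F}q_n(G,G'),
\qquad m\leq n,\ G\in\cG_n,\ F\in\cG_m,
\end{equation}
where $F\neq G|_{[m]}$ in continuous time. If $\Gamma_0$ is exchangeable,
so is the process $\Gamma$.
\end{theorem}

\begin{proof}
For $s\leq t$, we have $\Gamma_t=\Phi_{s,t}(\Gamma_s)$ and
$\Gamma_t|_{[n]}=\Phi_{s,t}|_{[n]}(\Gamma_s|_{[n]})$. The map
$\Phi_{s,t}$ has the law of $\Phi_{0,t-s}$ and is independent of the pair
formed by $\Gamma_0$ and the atoms up to time $s$. This proves both
Markov properties.

In discrete time, $q_n$ is the one-step law by definition. In continuous
time, two or more $n$-active atoms fall in $(0,t]$ with probability
$O(t^2)$. Thus, for $G\neq G'$,
\[
P\{\Phi_{0,t}|_{[n]}(G)=G'\}=te^{-\lambda_nt}q_n(G,G')+O(t^2),
\]
which identifies the rates. By \eqref{eq:commute}, both sides of
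\eqref{eq:consistent} equal $\omega\{w:w|_{[n]}(G)|_{[m]}=F\}$.

Invariance of $q_n$ follows from that of $\omega$ and
\eqref{eq:commute}. Finally, $\Gamma^\sigma$ is the process built from
$\Gamma_0^\sigma$ and $\{(t,w^\sigma):(t,w)\in\Pi\}$. This pair has the
law of $(\Gamma_0,\Pi)$ when $\Gamma_0$ is exchangeable.
\end{proof}

\subsection{Global and local jumps}

For $a\in\{0,1\}$, let $\delta_{ij}^a$ be the point mass at the rewiring
map that sets the entry $ij$ of a graph to $a$ and leaves the other pairs
alone. The case $c_0=c_1=0$ of the next statement is
\cite[Theorem~7.1]{Crane}.

\begin{cor}
Let $c_0,c_1\geq0$, and let $\Upsilon$ be a measure on $\cV^*$ with
$\Upsilon(\{|\id|\})=0$ and
$\int(1-\upsilon(\id_2))\,\Upsilon(d\upsilon)<\infty$. Then
\[
\omega:=\Omega_\Upsilon+\sum_{i<j}(c_0\delta_{ij}^0+c_1\delta_{ij}^1)
\]
is exchangeable and satisfies \eqref{eq:regular}. Hence there is an
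exchangeable Markov process on $\cG_\infty$ whose restrictions have jump
rates $q_n$.
\end{cor}

\begin{proof}
Both parts of $\omega$ are exchangeable. By Corollary~\ref{cor:limit},
$\Omega_\upsilon(\{\id\})=0$ for $\upsilon\neq|\id|$, so
$\omega(\{\id\})=0$. A union bound over pairs gives
\[
\lambda_n\leq\binom n2\lambda_2
=\binom n2\Bigl(\int(1-\upsilon(\id_2))\,\Upsilon(d\upsilon)
+c_0+c_1\Bigr)<\infty.
\]
Now apply Theorem~\ref{thm:process} with any exchangeable $\Gamma_0$.
\end{proof}

\subsection{The Feller property}

In continuous time, the semigroup of $\Gamma$ is
$\mathbf P_th(G):=E\,h(\Phi_{0,t}(G))$.

\begin{theorem}[{\cite[Theorem~8.2]{Crane}}]
For every continuous $h:\cG_\infty\to\mathbb R$, each $\mathbf P_th$ is
continuous, and $\mathbf P_th\to h$ uniformly as $t\downarrow0$.
\end{theorem}

\begin{proof}
By compactness,
$a_n:=\sup\{|h(G)-h(G')|:G|_{[n]}=G'|_{[n]}\}$ tends to zero. Graphs that
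agree on $[n]$ still agree there after rewiring by $\Phi_{0,t}$, so the
values of $\mathbf P_th$ at such graphs differ by at most $a_n$. This
gives continuity. Also $\Phi_{0,t}|_{[n]}=\id_n$ except with probability
at most $\lambda_nt$, so
$\|\mathbf P_th-h\|_\infty\leq a_n+2\|h\|_\infty\lambda_nt$. Let
$t\downarrow0$ and then $n\to\infty$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Beyond \eqref{eq:iid}, the proof of Theorem~\ref{thm:main} uses only
Markov's inequality and the first Borel--Cantelli lemma. Unlike the
martingale proofs and Hoeffding's method, it calls on no convergence
theorem for martingales and no concentration inequality. Its nearest
competitor is the fourth-moment proof, which is also short and ends with
the same two tools. Relative to that proof, the count removes the
centering, the expansion and the analysis of overlapping quadruples,
since overlapping copies never enter an expectation. It also gives
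exponential decay, where the fourth moment gives $O(n^{-2})$. We do not
claim a new inequality: Hoeffding's method yields a better exponent than
Proposition~\ref{prop:tail}.

The proof uses nothing about the entries of $W$ except that they take
finitely many values. It applies unchanged to dissociated exchangeable
graphs, directed graphs and finitely colored uniform hypergraphs.

\section{Technical proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

Fix $V\in\cW_m$, $\varepsilon>0$ and $n\geq m$, and put
\[
p:=p(V)=P\{W|_{[m]}=V\},\qquad N:=n^{\downarrow m},\qquad
k:=\lceil\varepsilon n/m^2\rceil .
\]
Let $X$ be the number of sequences $(\psi_1,\ldots,\psi_k)$ of pairwise
disjoint copies of $V$ in $W|_{[n]}$. By \eqref{eq:iid},
\[
EX\leq(pN)^k .
\]

Each vertex lies in the range of exactly $mN/n$ injections $[m]\to[n]$.
So any $j$ copies together overlap at most $jm^2N/n$ injections, which is
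less than $\varepsilon N$ when $j<k$. If
$t(V,W|_{[n]})\geq p+2\varepsilon$, we can therefore choose
$\psi_1,\ldots,\psi_k$ in turn with at least $(p+\varepsilon)N$ options
each time. By Markov's inequality,
\[
P\bigl\{t(V,W|_{[n]})\geq p+2\varepsilon\bigr\}
\leq P\bigl\{X\geq((p+\varepsilon)N)^k\bigr\}
\leq\Bigl(\frac{p}{p+\varepsilon}\Bigr)^{\varepsilon n/m^2}.
\]

This is summable in $n$. The Borel--Cantelli lemma, applied for every $V$
and every rational $\varepsilon>0$, shows that almost surely
$\limsup_nt(V,W|_{[n]})\leq p(V)$ for all $V\in\cW^*$. Both
$t(\cdot,W|_{[n]})$ and $p(\cdot)$ sum to one over the finite set
$\cW_m$, so on the same event
\[
\liminf_{n\to\infty}t(V,W|_{[n]})
\geq1-\sum_{U\in\cW_m\setminus\{V\}}p(U)=p(V).
\]
Hence $|W|=(p(V))_{V\in\cW^*}$ almost surely. \qed

\subsection{Proof of Proposition \ref{prop:tail}}

Keep $p,N,k,X$ as above, and put $x_j:=\varepsilon-jm^2/n$, which is
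positive for $0\leq j<k$. For the upper tail we may assume
$p+\varepsilon\leq1$, so that $p/(p+x_j)\leq1-x_j\leq e^{-x_j}$. If
$t(V,W|_{[n]})\geq p+\varepsilon$, at least $(p+x_j)N$ options remain
after $j$ choices. Since $\sum_{j<k}x_j=k(x_0+x_{k-1})/2\geq
k\varepsilon/2$, Markov's inequality gives
\[
P\bigl\{t(V,W|_{[n]})\geq p+\varepsilon\bigr\}
\leq\prod_{j=0}^{k-1}\frac{p}{p+x_j}
\leq e^{-k\varepsilon/2}
\leq e^{-\varepsilon^2n/(2m^2)}.
\]
For the lower tail, count injections with $W^\psi\neq V$ in place of
copies, and replace $p$ by $1-p$. \qed

\begin{rmk}
The count also avoids a step of \cite[Section~10.2]{Crane} that needs
repair. The martingale increments there are bounded using the identity
$P\{W^\psi=V\mid W|_{[r+1]}\}=P\{W^\psi=V\mid W|_{[r]}\}$ for $\psi$
whose range omits $r+1$. This can fail. Take independent fair bits
$\eta_i$ and set $W_{ij}:=(\eta_i\eta_j,\eta_i\eta_j)$ for $i\neq j$. The
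event $W_{13}=(1,1)$ has probability $1/4$ given $W|_{[1]}$, but
probability $1/2$ given $W_{12}=(1,1)$. That proof is mended by exposing
the Aldous--Hoover variables in place of the entries of $W$.
\end{rmk}

\subsection{Proof of Lemma \ref{lem:measure}}\label{sec:lemmaproof}

Write $\upsilon=\lim_jt(\cdot,w_j)$ with $w_j\in\cW_{n_j}$ and
$n_j\to\infty$. For $w\in\cW_n$ and $m\leq n$, the restriction of
$t(\cdot,w)$ to $\cW_m$ is the law of $w^\psi$ for a uniformly random
injection $\psi:[m]\to[n]$. Restricting or permuting the domain of a
uniform injection leaves it uniform. These laws are thus consistent and
invariant under relabeling, and so are their limits on the finite sets
$\cW_m$. Kolmogorov's extension theorem gives a unique $\Omega_\upsilon$,
and it is exchangeable.

For dissociation, let $n\geq m+l$ and take independent uniform injections
of $[m]$ and $[l]$ into $[n]$. They overlap with probability at most
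$ml/n$. Given that they do not, their concatenation is a uniform
injection of $[m+l]$. Hence, for $V\in\cW_m$ and $V'\in\cW_l$,
\[
\Bigl|\sum_Ut(U,w)-t(V,w)\,t(V',w)\Bigr|\leq\frac{ml}{n},
\]
where $U$ ranges over the elements of $\cW_{m+l}$ whose two diagonal
blocks are $V$ and $V'$. Passing to the limit along $(w_j)$ shows that,
under $\Omega_\upsilon$, the restrictions to $[m]$ and
$\{m+1,\ldots,m+l\}$ are independent. As $m$ and $l$ are arbitrary,
$\Omega_\upsilon$ is dissociated. \qed

\end{document}
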